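\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vr}[2]{\mathcal{VR}(#1;#2)}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A topological Plotkin bound]{A topological Plotkin bound for Vietoris--Rips complexes of subsets of hypercube graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a set of vertices of a hypercube graph. The Vietoris--Rips complex $\vr{X}{r}$ can have homology in dimension $2^r-1$. We study how high the dimension of a class can be if the class has to persist, uniformly in $X$ and in the dimension of the cube. We show that the inclusion $\vr{X}{r}\hookrightarrow\vr{X}{2r-1}$ factors up to homotopy through a complex of dimension at most $2r-1$. A class of dimension $2r-1$ survives this inclusion for some $X$ if and only if there is a Hadamard matrix of order $2r$, and classes of dimension $2r-O(\sqrt r)$ can survive arbitrarily long.

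The ratio $2$ between death and birth is a sharp threshold. For classes that live from scale $r$ to scale $(2-\varepsilon)r$, the largest dimension is exponential in $r$, and we bound it from both sides by sizes of optimal binary codes. We also show that homology in dimension $k$ of a sample of genomes forces at least $k$ recombinations, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

The simplices of the Vietoris--Rips complex $\vr{X}{r}$ of a finite metric space $(X,d)$ are the subsets of $X$ of diameter at most $r$. These complexes grow with $r$, and their persistent homology is recorded by a barcode: a bar $[a,b)$ stands for a class that is born at scale $a$ and dies at scale $b$. In data analysis one regards long bars as signal and short bars as noise.

Let $\I_n$ be the $n$-dimensional hypercube graph. Adamaszek and Adams \cite{AA} proved that $\vr{\I_n}{2}$ is homotopy equivalent to a wedge of $3$-spheres, and asked in which dimensions homology occurs at larger scales. Shukla \cite{Shukla} answered this for $r=3$ and $n\geq5$, where the dimensions are $4$ and $7$, and Feng \cite{Feng} found the homotopy type. For general $r$, see \cite{AV,BEG,BG,BFW,GMW}. Shukla also conjectured that $\vr{\I_n}{r}$ has collapsibility number $2^r$ for $n>r$, and proved this for $r=2,3$. The conjecture implies that no subset of a hypercube has homology above dimension $2^r-1$ at scale $r$, a dimension which is attained by $\I_{r+1}$. Recently Selvaraja \cite{Sel} proved the conjecture for $n=r+2$ and, using a set-pair theorem of Gao and Zhao, obtained the upper bound $2^{r+1}-4$ for all $n>r\geq2$.

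These questions come from genetics \cite{CCR,ER}, where a sample of genomes is a subset $X$ of a hypercube and one reads its barcode. The whole cube tells us nothing about long bars, because Adams and Virk \cite{AV} showed that $\vr{\I_n}{r}\hookrightarrow\vr{\I_n}{r+1}$ is null-homotopic. The question behind the work above is therefore the following one: \emph{in which dimensions can a subset of a hypercube have a bar of a prescribed length?}

For integers $m>r\geq1$, let $D(r,m)$ be the supremum of all $k$ such that
\[
\tilde H_k(\vr{X}{r})\longrightarrow\tilde H_k(\vr{X}{m-1})
\]
is nonzero for some $n$ and some nonempty $X\subseteq V(\I_n)$. Thus $D(r,m)$ is the largest dimension of a bar that contains $[r,m)$. We take coefficients in a fixed field, whose choice plays no role. The results of \cite{Shukla} give $D(2,3)=3$ and $D(3,4)=7$. To our knowledge, the only upper bounds available for $D(r,m)$ have been the exponential ones for $D(r,r+1)$. Our main result is a linear bound as soon as $m\geq 2r$. It holds for the Hamming metric over any alphabet.

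\begin{thm}\label{thm:plotkin}
Let $\Sigma$ be a finite alphabet, $\emptyset\neq X\subseteq\Sigma^n$ and $r\geq1$. The inclusion $\vr{X}{r}\hookrightarrow\vr{X}{2r-1}$ factors up to homotopy through a simplicial complex of dimension at most $2r-1$. In particular,
\[
D(r,m)\leq 2r-1\qquad\text{for all } m\geq 2r.
\]
Moreover, $D(r,2r)=2r-1$ if and only if there is a Hadamard matrix of order $2r$.
\end{thm}

This is a topological counterpart of the Plotkin bound for codes \cite{Plotkin}, with the same case of equality. It shows that the Hadamard conjecture is equivalent to the statement that $D(r,2r)=2r-1$ for all even $r$. The bound is asymptotically sharp for all $r$, however long the bar is required to be.

\begin{thm}\label{thm:long}
For all $m>r\geq1$, we have $D(r,m)\geq\lfloor 2r-12\sqrt r\rfloor$. For $r=1,2,3$ and all $m\geq2r$, we have $D(r,m)=1,3,4$ respectively.
\end{thm}

So the two dimensions found in \cite{Shukla} behave differently. A bar $[3,b)$ can be arbitrarily long in dimension $4$, whereas $b\leq5$ in dimension $7$.

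For $m<2r$ the answer is governed by codes. For $0\leq\tau<m$, let $B(m,\tau)$ be the largest number of vectors in $\{-1,1\}^m$ whose pairwise inner products are at most $\tau$ in absolute value.

\begin{thm}\label{thm:codes}
Let $r<m<2r$ and $t=2r-m$. Then $D(r,m)+1\geq B(m,t)$. If $t<r/6$, then
\[
D(r,m)+1\leq 4\cdot10^6\,r^5\,B(m,11t).
\]
\end{thm}

Together these theorems exhibit a phase transition at the ratio $2$.

\begin{corollary}\label{cor:transition}
Fix $\lambda>1$ and let $r\to\infty$. If $\lambda\geq2$, then $D(r,\lceil\lambda r\rceil)=2r-O(\sqrt r)$. If $\lambda=2-\varepsilon<2$, then for all large $r$ and an absolute constant $C$,
\[
\tfrac15\varepsilon^2 r\leq\log D(r,\lceil\lambda r\rceil)\leq C\varepsilon^2\log(e/\varepsilon)\,r .
\]
\end{corollary}

The gap of order $\log(e/\varepsilon)$ is also present in the classical bounds for $B$. By Theorem \ref{thm:codes}, it cannot be narrowed for $D$ without being narrowed for $B$. We do not determine $D(r,r+1)$, and we make no claim about Shukla's conjecture itself.

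Our last result says what the dimension of a class means for the history of a sample. We use the infinite sites model, recalled in Section \ref{sec:recombination}. Chan, Carlsson and Rabad\'an \cite{CCR} showed that there is no homology in positive dimensions without recombination. Lesnick, Rabad\'an and Rosenbloom \cite{LRR} related barcodes to recombination for completely sampled galled trees, and extended this by stability. The following holds for every history and every sample.

\begin{thm}\label{thm:recombination}
Let $X$ be a nonempty set of words from a history with $k$ recombinations. Then $\tilde H_i(\vr{X}{r})=0$ for all $i>k$ and all $r$. For every $k$, this is best possible.
\end{thm}

The constructions behind our lower bounds follow earlier work. Briggs, Feng and Wells \cite{BFW} used Hadamard matrices to find homology of $\vr{\I_n}{r}$ in dimension $2r-1$. Alon, Jin and Sudakov \cite{AJS} related codes to set-pair systems for the Hamming distance. Frick, Hosseini and Vasileuski \cite{FHV} proved that the $\Z_2$-coindex of $\vr{\I_n}{r}$ is at least $2r-O(\sqrt{r\log r})$ for $n>2r$, and the proof of Theorem \ref{thm:long} adapts their idea of gluing the complexes of low-dimensional faces. The main contribution of this paper is the upper bounds, which are independent of $n$ and $|X|$, together with the necessity of a Hadamard matrix. In Theorems \ref{thm:plotkin} and \ref{thm:codes} they rest on Lemma \ref{lem:average}, which reduces persistence to an inequality that has to hold only on average over each simplex.

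\vspace*{0.3cm}
\noindent{\bf Flow of the paper:} Section \ref{sec:prelim} sets up notation and contains the averaging lemma. Theorems \ref{thm:plotkin} and \ref{thm:long} are proved in Section \ref{sec:long}. Section \ref{sec:short} treats the range $m<2r$ and proves Theorem \ref{thm:codes} and Corollary \ref{cor:transition}. Theorem \ref{thm:recombination} is proved in Section \ref{sec:recombination}, and we close with some questions.

\section{Preliminaries and Notations}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $x(i)$ for the $i$-th letter of a word $x\in\Sigma^n$. The distance $d(x,y)$ is the number of $i$ with $x(i)\neq y(i)$. For $\Sigma=\{0,1\}$ this is the path metric of $\I_n$. Logarithms are natural. The \emph{order} of a family of sets is the largest number of its members that have a common point.

Throughout, $X\subseteq\Sigma^n$ is nonempty and $m>r\geq1$ are integers. We do not distinguish between a complex and its geometric realization. So a point of $\vr{X}{r}$ is a probability measure $\mu$ on $X$ whose support has diameter at most $r$. We write $\E_\mu\varphi=\sum_x\mu(x)\varphi(x)$.

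\begin{defn}
An $m$-test is a function $\varphi:X\to\R$ such that $\varphi(x)+\varphi(y)\leq0$ whenever $d(x,y)\geq m$.
\end{defn}

The $m$-tests form a convex set. They play the role that the injective hull has in \cite{LMO}.

\begin{lemma}\label{lem:average}
Let $K$ be a subcomplex of $\vr{X}{r}$, and let $\{U_\alpha\}$ be a finite open cover of $K$ of order at most $s$. Suppose that for each $\alpha$ there is an $m$-test $\varphi_\alpha$ with $\E_\mu\varphi_\alpha>0$ for all $\mu\in U_\alpha$. Then $K\hookrightarrow\vr{X}{m-1}$ factors up to homotopy through a simplicial complex of dimension at most $s-1$.
\end{lemma}

\begin{proof}
Let $T$ be the space of $m$-tests that take a positive value somewhere. The points at which a test is positive have pairwise distances at most $m-1$. Hence
\[
\Psi:T\to\vr{X}{m-1},\qquad \Psi(\varphi)(x)=\frac{\max\{\varphi(x),0\}}{\sum_y\max\{\varphi(y),0\}},
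\]
is a well defined continuous map. For $\mu\in K$, put
\[
\kappa_\mu(x)=\mu(x)-\mu\{y:d(x,y)\geq m\}.
\]
If $d(x,y)\geq m$, then $\kappa_\mu(x)\leq\mu(x)-\mu(y)$ and $\kappa_\mu(y)\leq\mu(y)-\mu(x)$. So $\kappa_\mu$ is an $m$-test. It equals $\mu$ on $\supp\mu$ and is nonpositive elsewhere. Therefore $\Psi(\kappa_\mu)=\mu$ and $\E_\mu\kappa_\mu>0$.

Let $\mathbf N$ be the nerve of the cover, so that $\dim\mathbf N\leq s-1$. A partition of unity subordinate to the cover gives a map $\rho:K\to\mathbf N$. Let $\Phi:\mathbf N\to\R^X$ be affine on simplices, with $\Phi(\alpha)=\varphi_\alpha$. For each simplex $\sigma$ of $\mathbf N$ there is $\mu\in\bigcap_{\alpha\in\sigma}U_\alpha$, and every function in $\Phi(\sigma)$ has positive mean under this $\mu$. Thus $\Phi$ maps $\mathbf N$ into $T$. Likewise $\E_\mu\Phi(\rho(\mu))>0$ for all $\mu\in K$. So, for $0\leq u\leq1$, the test $(1-u)\kappa_\mu+u\,\Phi(\rho(\mu))$ has positive $\mu$-mean and lies in $T$. Applying $\Psi$ gives a homotopy from the inclusion to $\Psi\circ\Phi\circ\rho$.
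\end{proof}

Our covers are built from letter frequencies. For $\mu\in\vr{X}{r}$ and $i\in[n]$, let
\[
\mu_i(a)=\mu\{x:x(i)=a\},\qquad f_i=\max_{a\in\Sigma}\mu_i(a),\qquad g_i=1-\sum_{a\in\Sigma}\mu_i(a)^2 .
\]
Then $g_i\geq1-f_i$. Since $g_i$ is the probability that two independent samples from $\mu$ differ in position $i$, Plotkin's double count gives
\begin{equation}\label{eq:count}
\sum_{i=1}^n g_i=\sum_{x,y}\mu(x)\mu(y)d(x,y)\leq r\Big(1-\sum_x\mu(x)^2\Big)\leq r\Big(1-\frac1{|\supp\mu|}\Big).
\end{equation}

A \emph{pattern} is a word $c\in(\Sigma\cup\{*\})^n$. Let $S(c)=\{i:c(i)=*\}$, and put
\[
w_c(x)=|\{i\notin S(c):x(i)\neq c(i)\}|,\qquad \delta_c(x)=\tfrac12|S(c)|+w_c(x).
\]
Comparing coordinates shows that $\delta_c(x)+\delta_c(y)\geq d(x,y)$. Hence $m/2-\delta_c$ is an $m$-test.

For $\theta>1/2$, the \emph{$\theta$-consensus} of $\mu$ is the pattern with $c(i)=a$ if $\mu_i(a)>\theta$, and $c(i)=*$ if there is no such letter. For an open interval $I\subset(1/2,1)$, let $U^I_c$ be the set of all $\mu\in\vr{X}{r}$ whose $\theta$-consensus is $c$ for some $\theta\in I\setminus\{f_1,\ldots,f_n\}$.

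\begin{lemma}\label{lem:consensus}
The sets $U_c^I$ form an open cover of $\vr{X}{r}$. If $\mu\in U_c^I$, then $f_i<\sup I$ for $i\in S(c)$, and $\mu_i(c(i))=f_i>\inf I$ for $i\notin S(c)$. If $\mu\in U_c^I\cap U_{c'}^I$ and $c\neq c'$, then $|S(c)|\neq|S(c')|$.
\end{lemma}

\begin{proof}
For fixed $\theta$ and $c$, the defining conditions are strict inequalities between $\theta$ and continuous functions of $\mu$. So $U_c^I$ is open. The sets cover because $I$ is infinite, and the bounds on $f_i$ follow from the definition. Finally, as $\theta$ increases, the consensus of a fixed $\mu$ changes only by letters turning into stars.
\end{proof}

\section{The map $\vr{X}{r}\hookrightarrow\vr{X}{m-1}$ for $m\geq2r$}\label{sec:long}

This section contains the proofs of Theorems \ref{thm:plotkin} and \ref{thm:long}.

\subsection{The upper bound}

\begin{lemma}\label{lem:median}
Let $0<\eta<1/2$ satisfy $n\eta<r/|X|$, and let $I=(1/2,1/2+\eta)$. For every $\mu\in U_c^I$,
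\[
\E_\mu\delta_c\leq\sum_{i=1}^n(1-f_i)+n\eta<r .
\]
The cover $\{U_c^I\}$ has order at most $2r$.
\end{lemma}

\begin{proof}
A coordinate $i\notin S(c)$ contributes $1-f_i$ to $\E_\mu\delta_c$. A coordinate $i\in S(c)$ contributes $1/2$, which is less than $1-f_i+\eta$. This proves the first inequality. The second follows from $1-f_i\leq g_i$ and \eqref{eq:count}. Since $\delta_c\geq|S(c)|/2$, we get $0\leq|S(c)|\leq2r-1$. Lemma \ref{lem:consensus} now bounds the order.
\end{proof}

\begin{lemma}\label{lem:cross}
If $r<m\leq2r$, then $D(r,m)\geq B(m,2r-m)-1$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_q\in\{-1,1\}^m$ have pairwise inner products at most $2r-m$ in absolute value, and let $X=\{\pm u_1,\ldots,\pm u_q\}$. On this cube $d(x,y)=(m-\langle x,y\rangle)/2$. So $u_i$ and $-u_i$ are at distance $m$, and all other distances in $X$ are at most $r$. Hence $\vr{X}{r}=\vr{X}{m-1}$ is the boundary of a cross-polytope, a sphere of dimension $q-1$.
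\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plotkin}]
Take $I$ as in Lemma \ref{lem:median}. The $2r$-test $r-\delta_c$ has positive mean on $U_c^I$. Lemma \ref{lem:average} gives the factorization, and with it the bound on $D(r,m)$ for $m\geq2r$. If a Hadamard matrix of order $2r$ exists, then $B(2r,0)=2r$, and Lemma \ref{lem:cross} gives $D(r,2r)=2r-1$.

Conversely, suppose that $\tilde H_{2r-1}(\vr{X}{r})\to\tilde H_{2r-1}(\vr{X}{2r-1})$ is nonzero. Let $K$ be the $(2r-1)$-skeleton of $\vr{X}{r}$. Then $K\hookrightarrow\vr{X}{2r-1}$ is also nonzero on $\tilde H_{2r-1}$. By Lemma \ref{lem:average}, for every small $\eta>0$ the cover $\{U_c^I\cap K\}$ has order at least $2r$. By Lemma \ref{lem:consensus}, some point of $K$ then lies in a set $U_c^I$ with $|S(c)|\geq2r-1$. This point has $2r-1$ coordinates with $f_i<1/2+\eta$.

Let $\eta\to0$. Since $K$ is compact, we obtain $\mu\in K$ and a set $J$ of $2r-1$ coordinates with $f_i\leq1/2$ for $i\in J$. As $|\supp\mu|\leq2r$, \eqref{eq:count} yields
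\[
\frac{2r-1}2\leq\sum_{i\in J}g_i\leq\sum_{i=1}^ng_i\leq r\Big(1-\frac1{2r}\Big)=\frac{2r-1}2 .
\]
So equality holds here and in \eqref{eq:count}. Thus $\supp\mu$ consists of $2r$ words with all pairwise distances equal to $r$, and these words agree outside $J$. For $i\in J$ we have $\sum_a\mu_i(a)^2=1/2$ and $\mu_i(a)\leq1/2$ for all $a$. Hence exactly two letters occur in position $i$, and we rename them $1$ and $-1$. Restricted to $J$, the words become $2r$ sign vectors of length $2r-1$ with pairwise inner products $-1$. Appending an entry $1$ to each of them gives the rows of a Hadamard matrix of order $2r$.
\end{proof}

\subsection{Arbitrarily long bars}

\begin{lemma}\label{lem:box}
Let $k\geq1$. If $\vr{\I_j}{r}$ is $(j-1)$-connected for all $1\leq j\leq k$, then $D(r,m)\geq k$ for all $m>r$.
\end{lemma}

\begin{proof}
Let $Y\cong S^k$ be the boundary of $[-m,m]^{k+1}$, divided into unit cubes. Let $X$ be its vertex set with the $\ell^1$ metric. Writing each coordinate in unary embeds $X$ isometrically in a hypercube.

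We define $h:Y\to\vr{X}{r}$ by induction on skeleta, so that each cube $F$ is sent into $\vr{V(F)}{r}$. On vertices $h$ is the identity. If $\dim F=j\geq1$, then $h$ already sends $\partial F\cong S^{j-1}$ into $\vr{V(F)}{r}\cong\vr{\I_j}{r}$. By hypothesis it extends over $F$.

Let $\beta:\vr{X}{m-1}\to\R^{k+1}$ send a measure to its barycenter. Any vertex of a simplex has a coordinate equal to $\pm m$, and that coordinate has the same nonzero sign at all other vertices of the simplex. So $\beta$ avoids the origin. For $y\in F$ we have $\beta(h(y))\in F$. Hence $\beta\circ h$ is linearly homotopic in $\R^{k+1}\setminus\{0\}$ to the inclusion of $Y$, which is nonzero on $\tilde H_k$. Therefore the image under $h$ of the fundamental class of $Y$ is nonzero in $\tilde H_k(\vr{X}{m-1})$.
\end{proof}

We need two known results. The first is Chudnovsky's total domination bound for independence complexes, which was applied to hypercubes in \cite{BG}.

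\begin{proposition}[\cite{Chud}; see \cite{BG,BEG}]\label{prop:dom}
If every set of at most $2j$ points of a finite metric space $X$ lies within distance $r$ of some point of $X$, then $\vr{X}{r}$ is $(j-1)$-connected.
\end{proposition}

\begin{proposition}[\cite{Spencer}]\label{prop:spencer}
For any $N$ vectors $v_1,\ldots,v_N\in[-1,1]^N$ there is $z\in\{-1,1\}^N$ with $|\langle z,v_i\rangle|\leq6\sqrt N$ for all $i$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Lemma \ref{lem:box} always applies with $k=1$. So we may assume that $k=\lfloor2r-12\sqrt r\rfloor\geq1$. Let $1\leq j\leq k$, and take $2j$ vectors in $\{-1,1\}^j$, with repetitions allowed. Pad them with zeros and apply Proposition \ref{prop:spencer} with $N=2j$. We obtain $z\in\{-1,1\}^j$ whose distance from each of them is at most
\[
j/2+3\sqrt{2j}\leq(r-6\sqrt r)+6\sqrt r=r .
\]
By Proposition \ref{prop:dom} and Lemma \ref{lem:box}, $D(r,m)\geq k$.

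The complex $\vr{\I_j}{r}$ is a simplex for $j\leq r$ and a sphere of dimension $2^r-1$ for $j=r+1$. So Lemma \ref{lem:box} gives $D(1,m)\geq1$, $D(2,m)\geq3$ and $D(3,m)\geq4$. For $m\geq 2r$, the reverse inequalities follow from Theorem \ref{thm:plotkin}, since $D(r,m)\leq D(r,2r)$ and there is no Hadamard matrix of order $6$.
\end{proof}

\section{The map $\vr{X}{r}\hookrightarrow\vr{X}{m-1}$ for $m<2r$}\label{sec:short}

In this section $\Sigma=\{0,1\}$ and $t=2r-m\geq1$. The tests $m/2-\delta_c$ no longer suffice. We first show that where they fail, the measure is concentrated near a subcube of dimension at most $m+3t$, and a code bound supplies another test. We then choose among these new tests so that the resulting cover has small order.

\subsection{Spread measures}

Put $p_i=1-f_i\leq1/2$, so that $g_i=2p_i(1-p_i)$. We call $\mu\in\vr{X}{r}$ \emph{spread} if $\sum_ip_i\geq m/2-1/4$. Let $I'=(3/4,4/5)$.

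\begin{lemma}\label{lem:spread}
Let $\mu\in U_c^{I'}$. Then $|S(c)|<4r$. If $\mu$ is spread, then $|S(c)|\leq m+3t$, and $w_c(x)\leq t$ for all $x\in\supp\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:consensus}, $p_i>1/5$ for $i\in S(c)$, and $p_i<1/4$ for $i\notin S(c)$. In the first case $g_i>8/25$. So \eqref{eq:count} gives $|S(c)|\leq25r/8<4r$.

Let $\mu$ be spread. Choose a most frequent letter in each position, and let $M(x)$ be the set of positions where $x$ has the other letter. For $x\in\supp\mu$,
\[
r\geq\E_\mu d(x,\cdot)=\sum_{i=1}^np_i+\sum_{i\in M(x)}(1-2p_i).
\]
Therefore
\begin{equation}\label{eq:slack}
\sum_{i\in M(x)}(1-2p_i)\leq\frac t2+\frac14 .
\end{equation}
All terms are nonnegative, and each position counted by $w_c(x)$ contributes more than $1/2$. Since $w_c(x)$ is an integer, $w_c(x)\leq t$.

Averaging \eqref{eq:slack} over $x$ gives $\sum_ip_i(1-2p_i)\leq t/2+1/4$. For $i\in S(c)$ we have $1-2p_i\leq3p_i$, and so
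\[
1=2g_i+(1-2p_i)^2\leq2g_i+3p_i(1-2p_i).
\]
Summing over $S(c)$, we get $|S(c)|\leq2r+3t/2+3/4\leq m+3t+1/4$. Hence $|S(c)|\leq m+3t$.
\end{proof}

Let $Z_c$ be the set of binary words that agree with the pattern $c$ outside $S(c)$. For $z\in Z_c$, put
\[
P_z=\{x\in X:d(z,x)<r-2t\},\qquad Q_z=\{x\in X:d(z,x)>r+t\}.
\]
These sets are disjoint. If $x\in P_z$ and $d(x,y)\geq m=2r-t$, then $y\in Q_z$ by the triangle inequality. Thus $\mathbf 1_{P_z}-\mathbf 1_{Q_z}$ is an $m$-test.

\begin{lemma}\label{lem:heavy}
Let $t<r/6$ and let $\mu\in U_c^{I'}$ be spread. Then there is $z\in Z_c$ with $\mu(Q_z)=0$ and $\mu(P_z)\geq1/B(m,11t)$.
\end{lemma}

\begin{proof}
Let $d_S$ count differences in the positions $S=S(c)$ only. For $v\in\supp\mu$, let $z(v)\in Z_c$ agree with $v$ on $S$. By Lemma \ref{lem:spread}, every $x\in\supp\mu$ satisfies
\[
d(z(v),x)=d_S(v,x)+w_c(x)\leq d_S(v,x)+t .
\]
So $\mu(Q_{z(v)})=0$, and $x\in P_{z(v)}$ whenever $d_S(v,x)<r-3t$.

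Let $Y$ be a maximal subset of $\supp\mu$ whose pairwise $d_S$-distances are at least $r-3t$. Then the sets $P_{z(v)}$, $v\in Y$, cover $\supp\mu$. It remains to show that $|Y|\leq B(m,11t)$. Restrict the words of $Y$ to $S$. Since $|S|\leq m+3t$, we can bring their length to $m$ either by deleting at most $3t$ positions or by adding constant positions. The pairwise distances then lie in $[r-6t,r]$, and are positive. The corresponding sign vectors have pairwise inner products in $[-t,11t]$, as required.
\end{proof}

\subsection{Covers of small order}

The next lemma combines Maurey's empirical method with the exponential shifts used in \cite{MPVX,EN} to construct spanners.

\begin{lemma}\label{lem:shift}
Let $q\geq1$ and $\ell\geq2$ be integers. Let $\Omega$ and $Z$ be nonempty sets with at most $e^\ell$ elements each, and let $P_z,Q_z\subseteq\Omega$ for $z\in Z$. There are open sets $V_z$, $z\in Z$, in the simplex of probability measures on $\Omega$ such that:
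\begin{itemize}
\item[(i)] $\mu(P_z)>\mu(Q_z)$ for all $\mu\in V_z$;
\item[(ii)] if $\mu(P_z)\geq1/q$ and $\mu(Q_z)=0$ for some $z$, then $\mu$ lies in some $V_{z'}$;
\item[(iii)] the family $\{V_z\}$ has order at most $3500\,q\ell^4$.
\end{itemize}
\end{lemma}

\begin{proof}
For $A\subseteq\Omega$, write $\bar\mu(A)=\min\{1,q\mu(A)\}$. Put $s_z(\mu)=2\ell\big(\bar\mu(P_z)-\bar\mu(Q_z)\big)$ and $L=160q\ell^3$. Let $\mathcal E$ be the set of empirical measures of sequences of $L$ points of $\Omega$. Then $|\mathcal E|\leq e^{\ell L}$.

We claim that for every $\mu$ there is $\nu\in\mathcal E$ with
\begin{equation}\label{eq:net}
|s_z(\mu)-s_z(\nu)|\leq1\qquad\text{for all }z\in Z.
\end{equation}
Let $\nu$ come from $L$ independent samples from $\mu$, and let $\gamma=1/(4\ell)$. If $\mu(A)\leq2/q$, then Bernstein's inequality gives
\[
\Pr\big[|\nu(A)-\mu(A)|>\gamma/q\big]\leq2e^{-L\gamma^2/(5q)}=2e^{-2\ell}.
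\]
If $\mu(A)>2/q$, then Chernoff's inequality gives $\Pr[\nu(A)<1/q]\leq e^{-L/(4q)}\leq e^{-2\ell}$. In both cases $|\bar\mu(A)-\bar\nu(A)|\leq\gamma$ except with probability at most $2e^{-2\ell}$. There are at most $2e^\ell$ sets $P_z,Q_z$, and $4e^{-\ell}<1$. The claim follows.

Now let $\xi_z$, $z\in Z$, be independent exponential random variables of mean $1$, and put $\sigma_z(\mu)=s_z(\mu)+\xi_z$. For fixed $\nu$, the probability that at least $j+1$ of the numbers $\sigma_z(\nu)$ are within $3$ of their maximum is at most $(1-e^{-3})^{j}$ (see \cite[Lemma 1]{EN}). Indeed, condition on the $(j+1)$-st largest value $a$ and on the $j$ indices with larger values. By lack of memory, these $j$ values are independent, and each is distributed as $\max\{a,s_z(\nu)\}$ plus an exponential variable. So each is at most $a+3$ with probability at most $1-e^{-3}$.

Take $j=21(\ell L+2)\leq3500\,q\ell^4$. As $e^{-3}>1/21$, the event above occurs for some $\nu\in\mathcal E$ with probability at most $e^{-2}$. The probability that some $\xi_z\geq2\ell$ is at most $e^{-\ell}\leq e^{-2}$. Fix values of the $\xi_z$ for which neither happens, and define
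\[
V_z=\Big\{\mu: s_z(\mu)>0\ \text{ and }\ \sigma_z(\mu)>\max_{z'}\sigma_{z'}(\mu)-1\Big\}.
\]
These sets are open and satisfy (i). A measure $\mu$ as in (ii) has $\max_z\sigma_z(\mu)\geq2\ell$. An index $z'$ attaining the maximum has $s_{z'}(\mu)>0$, because $\xi_{z'}<2\ell$. So $\mu\in V_{z'}$. For (iii), given $\mu$, choose $\nu$ as in \eqref{eq:net}. If $\mu\in V_z$, then $\sigma_z(\nu)$ is within $3$ of $\max_{z'}\sigma_{z'}(\nu)$. This holds for at most $j$ indices $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codes}]
The lower bound is Lemma \ref{lem:cross}. Let $t<r/6$, $q=B(m,11t)$ and $X\subseteq V(\I_n)$. We cover $\vr{X}{r}$ by two families of open sets.

First choose $\eta$ and $I$ as in Lemma \ref{lem:median}, with $n\eta<1/4$. The measures that are not spread form an open set $W$. The sets $U_c^I\cap W$ cover $W$ and have order at most $2r$. For $\mu\in U_c^I\cap W$ we have $\E_\mu\delta_c\leq\sum_ip_i+n\eta<m/2$. So the $m$-test $m/2-\delta_c$ has positive mean on this set.

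Next let $c$ be a pattern with $U_c^{I'}\neq\emptyset$. Then $|S(c)|<4r$ by Lemma \ref{lem:spread}. Consider the map
\[
\pi:X\to\Omega=\{0,1\}^{S(c)}\times\{0,\ldots,2r\},\qquad \pi(x)=\big(x|_{S(c)},\min\{w_c(x),2r\}\big).
\]
Since $r+t<2r$, the sets $P_z$ and $Q_z$, $z\in Z_c$, are preimages of subsets of $\Omega$. Both $|Z_c|$ and $|\Omega|$ are at most $2^{4r}(2r+1)\leq e^{4r}$. Apply Lemma \ref{lem:shift} with $\ell=4r$, and put
\[
U_{c,z}=\{\mu\in U_c^{I'}:\pi_*\mu\in V_z\}.
\]
The $m$-test $\mathbf 1_{P_z}-\mathbf 1_{Q_z}$ has positive mean on $U_{c,z}$. By Lemma \ref{lem:heavy}, the sets $U_{c,z}$ cover all spread measures. By Lemmas \ref{lem:consensus} and \ref{lem:spread}, a measure lies in $U_c^{I'}$ for at most $4r$ patterns $c$.

The two families therefore form an open cover of order at most
\[
2r+4r\cdot3500\,q(4r)^4\leq4\cdot10^6r^5q ,
\]
and the theorem follows from Lemma \ref{lem:average}.
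\end{proof}

\subsection{The phase transition}

The two lemmas below are standard, and we include proofs for completeness. The first combines the Gilbert--Varshamov argument with the moment method of Sidelnikov \cite{Sid}.

\begin{lemma}\label{lem:B}
For $1\leq\tau<m$ and $j=\lceil8\tau^2/m\rceil$, we have $\frac12e^{\tau^2/(2m)}\leq B(m,\tau)\leq2(2m/\tau)^{2j}$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_q$ be a largest family. Every $u\in\{-1,1\}^m$ has $|\langle u,u_a\rangle|>\tau$ for some $a$. By Hoeffding's inequality, each $a$ accounts for a fraction at most $2e^{-\tau^2/(2m)}$ of the cube. This gives the lower bound.

If $j>m$, the upper bound follows from $q\leq2^m$. Otherwise,
\[
\frac{m^{2j}}q+\tau^{2j}\geq\frac1{q^2}\sum_{a,b}\langle u_a,u_b\rangle^{2j}
=\sum_{i_1,\ldots,i_{2j}}\Big(\frac1q\sum_au_a(i_1)\cdots u_a(i_{2j})\Big)^2
\geq\binom mj\frac{(2j)!}{2^j}\geq\Big(\frac{mj}4\Big)^j .
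\]
Here we kept only the sequences made of $j$ indices that occur twice each. Since $\tau^2\leq mj/8$, the term $\tau^{2j}$ is at most half of the right side. So $q\leq2(4m/j)^j\leq2(m/\tau)^{2j}$.
\end{proof}

For the second lemma we follow \cite{Lew,AJS} and use a theorem of F\"uredi \cite{Furedi}. If $A_1,\ldots,A_q$ and $A_1',\ldots,A_q'$ are $n$-element sets with $|A_i\cap A_i'|\leq s$ for all $i$ and $|A_i\cap A_j'|>s$ for $i<j$, where $0\leq s<n$, then $q\leq\binom{2n-2s}{n-s}$.

\begin{lemma}\label{lem:crude}
For all $m>r\geq1$, we have $D(r,m)<4^{r+1}$.
\end{lemma}

\begin{proof}
Suppose that $\tilde H_k(\vr{X}{r})\neq0$. We show by induction on $k\geq-1$ that there are $a_i,b_i\in X$, $1\leq i\leq k+1$, with $d(a_i,b_i)>r$ and $d(a_i,b_j)\leq r$ for $i<j$. For $k=-1$ there is nothing to prove. For $k\geq0$, we may assume that $X$ is minimal with $\tilde H_k(\vr{X}{r})\neq0$. Choose $a_1\in X$. The complex is not a cone, so some $b_1\in X$ has $d(a_1,b_1)>r$. By minimality and the Mayer--Vietoris sequence, the link of $a_1$ has nonzero $\tilde H_{k-1}$. This link is the Vietoris--Rips complex of the other points within distance $r$ of $a_1$, and induction supplies the remaining pairs.

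Identify a word $x$ with the set $\{(i,x(i)):i\in[n]\}$. For $k\geq0$, F\"uredi's theorem with $s=n-r-1$ gives $k+1\leq\binom{2r+2}{r+1}<4^{r+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transition}]
The case $\lambda\geq2$ follows from Theorems \ref{thm:plotkin} and \ref{thm:long}. Let $\lambda=2-\varepsilon$ and $m=\lceil\lambda r\rceil$, so that $t=\lfloor\varepsilon r\rfloor$. Theorem \ref{thm:codes} and Lemma \ref{lem:B} give $D(r,m)+1\geq\frac12e^{t^2/(4r)}$, which implies the lower bound for large $r$. If $\varepsilon<1/6$, the same two results give
\[
\log D(r,m)=O\big(\log r+(1+t^2/r)\log(er/t)\big),
\]
which is $O(\varepsilon^2\log(e/\varepsilon)\,r)$ for large $r$. If $\varepsilon\geq1/6$, the upper bound follows from Lemma \ref{lem:crude}.
\end{proof}

\section{The complex $\vr{X}{r}$ of a sample of genomes}\label{sec:recombination}

A \emph{history} is a finite sequence of words in $\{0,1\}^n$ that starts with the zero word. Each later word arises in one of two ways. A \emph{mutation} copies an earlier word and changes one position, which is changed by no other mutation. A \emph{recombination} takes each of its letters from one of two earlier words, with any number of crossovers.

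We use the following consequence of a theorem of Kalai and Meshulam \cite{KM}, due to Woodroofe. It is also the tool used for $\I_{r+2}$ in \cite{Sel}.

\begin{proposition}[\cite{Wood}]\label{prop:chordal}
If a graph is the intersection of $s$ chordal graphs on the same vertex set, then its clique complex has $\tilde H_i=0$ for all $i\geq s$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:recombination}]
Let $z_0$ be the first word, and let $z_1,\ldots,z_k$ be the results of the recombinations, in order. The mutations arrange the history into trees $T_0,\ldots,T_k$, where $T_j$ has root $z_j$. On each $T_j$ the Hamming metric is the path metric of the tree. Let $i<j$. A position that mutates in $T_j$ is $0$ in $z_i$ and in $z_j$, and it does not mutate in $T_i$. Hence
\begin{equation}\label{eq:gate}
d(x,y)=d(x,z_j)+d(z_j,y)\qquad\text{for }x\in T_i,\ y\in T_j .
\end{equation}

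Assign each word of $X$ to one tree in which it occurs, and let $X_j$ be the set of words assigned to $T_j$. Let $G_j$ be the complete graph on $X$ with those edges $xy$ removed for which $y\in X_j$, $x\in X_0\cup\cdots\cup X_j$ and $d(x,y)>r$. The complex $\vr{X}{r}$ is the clique complex of $G_0\cap\cdots\cap G_k$. By Proposition \ref{prop:chordal}, it suffices to show that each $G_j$ is chordal.

The vertices in $X_{j+1}\cup\cdots\cup X_k$ are adjacent in $G_j$ to all others and can be ignored. Let $W\subseteq X_0\cup\cdots\cup X_j$ be nonempty. We find a vertex of $G_j[W]$ whose neighbours form a clique. If $W\cap X_j=\emptyset$, then $W$ is itself a clique. Otherwise, let $y\in W\cap X_j$ be farthest from $z_j$, and let $u,u'\in W$ be distinct neighbours of $y$. If neither lies in $X_j$, they are adjacent. If only $u$ lies in $X_j$, then $d(u,u')\leq d(y,u')\leq r$ by \eqref{eq:gate}. If both do, the four-point condition in $T_j$ gives
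\[
d(u,u')+d(y,z_j)\leq\max\{d(y,u)+d(u',z_j),\ d(y,u')+d(u,z_j)\}\leq r+d(y,z_j).
\]
So $u$ and $u'$ are adjacent in every case, and $G_j$ is chordal.

For sharpness, let $n=k+1$. The words $1^a0^{n-a}$, $0\leq a\leq n$, arise by mutations. Each word $0^a1^{n-a}$, $1\leq a\leq k$, arises from $0^n$ and $1^n$ by one recombination with a single crossover. These $2n$ words form $n$ antipodal pairs in $\I_n$. Their Vietoris--Rips complex at scale $k$ is therefore the boundary of a cross-polytope, which is $S^k$.
\end{proof}

\section{Future Directions}

For $m\geq2r$, Theorems \ref{thm:plotkin} and \ref{thm:long} determine $D(r,m)$ up to an additive error $O(\sqrt r)$. The bar that we obtain from a Hadamard matrix dies exactly at scale $2r$, while for $r\leq2$ the dimension $2r-1$ also carries arbitrarily long bars.

\begin{question}
If there is a Hadamard matrix of order $2r$, is $D(r,m)=2r-1$ for all $m\geq2r$? More generally, how fast does $2r-\lim_{m\to\infty}D(r,m)$ grow?
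\end{question}

For $m<2r$, all our examples are cross-polytopes built from codes. At $m=r+1$ we have $B(r+1,r-1)=2^r$, the value in Shukla's conjecture. This suggests that the constant $11$ and the restriction $t<r/6$ in Theorem \ref{thm:codes} may both be unnecessary.

\begin{question}
Is $D(r,m)\leq 2^{o(r)}B(m,2r-m)$, uniformly for $r<m<2r$?
\end{question}

\end{document}
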